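\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\so}{\mathcal S_0}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A singularity theorem for open spacetimes]{A singularity theorem for open spacetimes without trapped sets or expansion}
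\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 83C75, 83F05}
\keywords{Lorentzian manifold, open spacetimes, singularity theorem, volume comparison, general relativity}

\begin{abstract}
We consider globally hyperbolic spacetimes of dimension $n+1$, $n\ge2$, which satisfy the timelike convergence condition and the generic condition. We prove that every timelike geodesic is incomplete if the generic condition holds uniformly near the spatial infinity of one Cauchy hypersurface. In an open universe the trapped set in the Hawking--Penrose theorem can therefore be replaced by a uniformly positive, but arbitrarily thin, distribution of matter. Nothing is assumed about the expansion, the topology or the volume growth of space. Moreover, we prove a version with positive cosmological constant, and a decay estimate for the spatial averages of matter in universes which contain an eternal observer.
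\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Friedmann universe filled with ordinary matter no observer has both an infinite past and an infinite future. It is a basic problem of mathematical cosmology to decide whether this remains true when the symmetry is given up.

For spacetimes $N=N^{n+1}$ with compact Cauchy hypersurfaces there is a well developed theory. Foliations by hypersurfaces of constant mean curvature (CMC) were constructed by Gerhardt \cite{G83}. By the theorem of Hawking and Penrose \cite{HP}, the timelike convergence condition
\begin{equation}\label{tcc}
\Ric(v,v)\ge0\qquad\text{for all timelike }v
\end{equation}
and the generic condition imply that some causal geodesic is incomplete, whatever the state of expansion may be. The rigid form of this theorem was conjectured by Bartnik \cite{Ba}; see Minguzzi, Ohanyan and Takahashi \cite{MOT} for a proof and for further references.

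Open spacetimes are much less understood. In \cite{G19}, which is the starting point of the present paper, Gerhardt constructed a CMC foliation, and thus a global Hubble parameter, for spacetimes which are spatially asymptotic to a Robertson--Walker spacetime and contain suitable barriers. If the mean curvature of a Cauchy hypersurface is bounded away from zero, Hawking's theorem \cite{HE} yields a singularity. We ask what can be said when neither a model at infinity, nor barriers, nor the sign of the expansion is known. The theorems in \cite{HP} and \cite{MOT} then require a trapped set, such as a closed trapped surface or a reconverging light cone. The results of Schoen and Yau \cite{SY} and of Lesourd \cite{Le} require a sufficiently large amount of matter. Some additional hypothesis is necessary, since Senovilla \cite{S90} found a geodesically complete, globally hyperbolic, open universe filled with radiation of positive density.

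In that example the density decays at spatial infinity. Raychaudhuri \cite{Ra} and Senovilla proposed that this is the reason for its completeness, i.e., that a universe with a roughly uniform distribution of matter has to be singular. Results of this kind were proved for stationary spacetimes by Garfinkle and Harris \cite{GH}, and by Senovilla \cite{S07} for spacetimes with an everywhere expanding Cauchy hypersurface whose expansion does not oscillate at infinity. We shall prove such a theorem without any hypothesis on the expansion.

Let $\so$ be a spacelike Cauchy hypersurface. Consider a past inextendible causal geodesic $\sigma$ which starts at $y\in\so$ and has unit energy with respect to the normal of $\so$. The \emph{column density} along this line of sight is
\begin{equation}\label{column}
\int\Ric(\dot\sigma,\dot\sigma)\,d\lambda .
\end{equation}
In Definition \ref{D:m} we introduce a \emph{focusing function} $m$ on $\so$. The value $m(y)$ is at least the infimum of \eqref{column} over all lines of sight at $y$. It also takes tidal forces into account and can therefore be positive in vacuum. Under \eqref{tcc}, the inequality $\inf m>0$ is a uniform version of the generic condition. It holds, for example, if a thin collar of $\so$ has bounded geometry and contains a fluid of bounded velocity, non-negative pressure and density at least $\epsilon$, no matter how small $\epsilon>0$ is.

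The classical proofs construct a causal line as a limit of maximal geodesics. In an open universe these geodesics may escape to spatial infinity, and we argue with volumes instead. Suppose for the moment that every point has an infinite past, and let $\Omega=\so\cap I^-(q)$. The region between $\Omega$ and $q$ is covered by maximal geodesics coming from the remote past, and these focus soon after they have crossed $\so$. It also contains the maximal geodesics from $\Omega$ to $q$. Comparing the two families gives
\begin{equation}\label{key}
\int_\Omega d(y,q)\,dy\le n\int_\Omega\frac{dy}{m(y)},
\end{equation}
where $d$ is the Lorentzian distance. Hence most of $\Omega$ is at a bounded distance from $q$. If $\Omega$ is large, then most of the geodesics from $\Omega$ must arrive at $q$ with a large boost, and their lengths grow rapidly when $q$ moves along the world line of an observer. For the left-hand side $F$ of \eqref{key} this leads to the inequality $F'\ge cF^{n/(n-1)}$ with $c>0$, which cannot hold for an infinite proper time.

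The comparison inequalities which we use are standard, cf.\ \cite{ES,TG}. Playing the volumes swept out by two families of geodesics against each other is reminiscent of the theorem of Calabi and Yau on linear volume growth \cite{Y}. Volume comparison has also been used to prove incompleteness in \cite{CM}, for compact Cauchy hypersurfaces, and in \cite[Appendix A]{MOT}, for trapped surfaces. Integral curvature conditions along timelike geodesics with a Riemannian normalization appear in the timelike Penrose theorem of \cite{BGG}.

To state the results precisely, let
\begin{equation}
\tau_-(x)=\sup_{p\in N}d(p,x),\qquad \tau_+(x)=\sup_{q\in N}d(x,q).
\end{equation}
Thus $\tau_-$ is the age of the event $x$, i.e., the cosmological time of \cite{AGH}, and $\tau_+$ is the longest remaining lifetime.

\begin{thm}\label{T:main}
Let $N$ be a globally hyperbolic spacetime of dimension $n+1\ge3$ and $\so$ a smooth spacelike Cauchy hypersurface. Assume one of the following conditions.
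\begin{enumerate}
\item[(i)] $N$ satisfies \eqref{tcc} and the generic condition, and $m$ is bounded from below by a positive constant outside a compact subset of $\so$.
\item[(ii)] There is $\kappa>0$ such that $\Ric(v,v)\ge-n\kappa^2$ for all timelike unit vectors $v$, and $m\ge3n\kappa$ on $\so$.
\end{enumerate}
Then there are no points $x\ll x'$ with $\tau_-(x)=\tau_+(x')=\infty$. In particular, no timelike curve has infinite length in both directions, and every timelike geodesic is incomplete. If $N$ is future timelike geodesically complete, then every event has finite age.
\end{thm}

Condition (i) is satisfied whenever \eqref{tcc} holds and $\inf m>0$. Condition (ii) allows for a positive cosmological constant. The time direction of the singularity cannot be predicted, since expanding and contracting Friedmann universes both satisfy (i). If $m$ is merely positive, eternal observers may exist, but they must see the matter thin out at a definite rate.

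\begin{thm}\label{T:mean}
Let $N$ and $\so$ be as above, and assume \eqref{tcc} and $m>0$ in place of \textup{(i)} or \textup{(ii)}. Let $\gamma:[0,\infty)\to N$ be a future directed timelike $C^1$-curve, parameterized by proper time, with $\tau_-(\gamma(0))=\infty$. Define
\begin{equation}
\Omega_T=\so\cap I^-(\gamma(T))\cap\{\tau_-=\infty\},\qquad
\bar m(T)=\abs{\Omega_T}\Big(\int_{\Omega_T}\frac{dy}{m(y)}\Big)^{-1}.
\end{equation}
Then the harmonic mean $\bar m(T)$ is well defined for large $T$, and
\begin{equation}
\liminf_{T\to\infty}T\,\bar m(T)\le n(n+1).
\end{equation}
\end{thm}

\section{Notations, assumptions and definitions}

Throughout the paper $N$ is a smooth, connected, time oriented, globally hyperbolic Lorentzian manifold of dimension $n+1\ge3$. The metric $\spd\cdot\cdot$ has signature $(-,+,\dots,+)$, and $\vol$ is its volume measure. The sign of the curvature tensor is such that $\Ric(v,v)$ is the trace of $R(\cdot,v)v$. We fix a smooth spacelike Cauchy hypersurface $\so$ with future directed unit normal $\nu$. Its induced metric need not be complete. The induced measure is denoted by $dy$ or $dz$, and the measure of $E\subset\so$ by $\abs E$.

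\begin{assumption}\label{A}
There is a constant $\kappa\ge0$ such that
\begin{equation}
\Ric(v,v)\ge-n\kappa^2\qquad\text{for all timelike unit vectors }v.
\end{equation}
\end{assumption}

This assumption is in force from now on. For $\kappa=0$ it is \eqref{tcc}. It holds with $n\kappa^2=2\Lambda/(n-1)$ for solutions of the Einstein equations with cosmological constant $\Lambda\ge0$ whose matter obeys the strong energy condition.

A \emph{segment} is a timelike geodesic which realizes the distance between its endpoints. We shall use the following facts, cf.\ \cite{BEE,ON}.
\begin{enumerate}
\item[(a)] The distance $d$ is finite and continuous and satisfies the reverse triangle inequality. Any two points $p\ll q$ are joined by a segment. A broken timelike geodesic from $p$ to $q$ of length $d(p,q)$ has no corner.
\item[(b)] Every inextendible causal curve meets $\so$ exactly once. If $C\subset N$ is compact, then $J^\mp(C)\cap J^\pm(\so)$ is compact.
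\item[(c)] Let $U_p$ be the largest open subset of $I^+(p)$ on which $d(p,\cdot)$ is smooth. It contains the inner points of all future directed segments starting at $p$. The field $V_p=-\grad d(p,\cdot)$ on $U_p$ is geodesic, and $V_p(x)$ is the unit tangent at $x$ of the unique segment from $p$ to $x$.
\end{enumerate}

Let $\sn s=\kappa^{-1}\sinh\kappa s$ if $\kappa>0$, and $\sn s=s$ if $\kappa=0$. Along a segment starting at $p$, parameterized by proper time, the expansion $\theta=\dive V_p$ satisfies Raychaudhuri's inequality $\dot\theta\le-\theta^2/n+n\kappa^2$. Hence every positive function $u$ with $n\dot u=\theta u$ satisfies
\begin{equation}\label{ray}
\ddot u\le\kappa^2u.
\end{equation}
Let $j(\omega,s)$ be the Jacobian of $(\omega,s)\mapsto\exp_p(s\omega)$, where $\omega$ ranges in the hyperbolic space of future directed unit vectors at $p$. As long as the geodesic is a segment, \eqref{ray} applies to $u=j^{1/n}$. Therefore
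\begin{equation}\label{bishop}
s\mapsto\frac{j(\omega,s)}{\sn^ns}\quad\text{is non-increasing and at most }1,
\end{equation}
and at the inner points
\begin{equation}\label{theta}
\theta\le n\frac{\sn's}{\sn s},\qquad s=d(p,\cdot).
\end{equation}
The right-hand side of \eqref{theta} decreases to $n\kappa$ as $s\to\infty$. The corresponding statements hold for past directed segments.

We also need the function
\begin{equation}
h(t)=\int_0^t\Big(\frac{\sn s}{\sn t}\Big)^nds,\qquad h(0)=0.
\end{equation}
If $\kappa=0$, then $h(t)=t/(n+1)$ and $h(\infty)=\infty$. If $\kappa>0$, then $h(\infty)=1/(n\kappa)$. In both cases $h\in C^1([0,\infty))$ and $h'>0$. Indeed, $h'(0)=1/(n+1)$, and for $t>0$ the derivative $h'(t)$ has the sign of
\begin{equation}
\frac{\sn^{n+1}t}{\sn't}-n\int_0^t\sn^ns\,ds=\int_0^t\frac{\sn^ns}{(\sn's)^2}\,ds.
\end{equation}

Let us now define the focusing function. All geodesics are affinely parameterized.

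\begin{definition}\label{D:m}
For a causal geodesic $\sigma:[\lambda_1,\lambda_2]\to N$ set
\begin{equation}\label{Q}
Q(\sigma)=\sup_{e,\chi}\int_{\lambda_1}^{\lambda_2}\Big\{\Ric(\dot\sigma,\dot\sigma)+\chi\spd{R(e,\dot\sigma)\dot\sigma}{e}-\tfrac12\dot\chi^2\Big\}d\lambda.
\end{equation}
Here $e$ ranges over the parallel spacelike unit vector fields along $\sigma$ which are orthogonal to $\dot\sigma$, and $\chi$ over the functions in $C_c^\infty((\lambda_1,\lambda_2))$ with $\abs\chi\le\frac12$. For $y\in\so$ let
\begin{equation}
B_y=\{-\nu+X:X\in T_y\so,\ \abs X\le1\}
\end{equation}
be the set of past directed causal vectors of unit energy. For $w\in B_y$ let $\sigma_w(\lambda)=\exp_y(\lambda w)$. The \emph{focusing function} of $\so$ is
\begin{equation}
m(y)=\inf_{w\in B_y}\ \sup_{\lambda}\,Q\big(\sigma_w|_{[0,\lambda]}\big)\in[0,\infty],
\end{equation}
where the supremum is taken over all $\lambda>0$ for which $\sigma_w(\lambda)$ is defined.
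\end{definition}

The choice $\chi=0$ shows that $Q(\sigma)\ge\int\Ric(\dot\sigma,\dot\sigma)$. Thus $m$ dominates the smallest column density.

\begin{rem}\label{R:generic}
The \emph{generic condition} says that every inextendible causal geodesic $\sigma$ has a point at which the form $e\mapsto\spd{R(e,\dot\sigma)\dot\sigma}{e}$ does not vanish identically on $\dot\sigma^\perp$. Let $\kappa=0$. Then a compact piece of $\sigma$ has $Q>0$ if and only if it contains such a point. For, if the form vanishes everywhere, then so does its trace $\Ric(\dot\sigma,\dot\sigma)$, and $Q=0$. If it does not, choose $e$ and $\chi$ such that the second term in \eqref{Q} has a positive integral, and multiply $\chi$ by a small positive number. In particular, $m>0$ implies the generic condition.
\end{rem}

\begin{lem}\label{L:lsc}
Let $\sigma:[\lambda_1,\lambda_2]\to N$ be a causal geodesic, and let $\sigma_k$ be inextendible causal geodesics with $\dot\sigma_k(\lambda_0)\to\dot\sigma(\lambda_0)$ for some $\lambda_0\in[\lambda_1,\lambda_2]$. Then $\sigma_k$ is defined on $[\lambda_1,\lambda_2]$ for large $k$, and
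\begin{equation}
\liminf_{k\to\infty}Q\big(\sigma_k|_{[\lambda_1,\lambda_2]}\big)\ge Q(\sigma).
\end{equation}
Moreover, $m$ is lower semicontinuous.
\end{lem}

\begin{proof}
The $\sigma_k$ converge smoothly to $\sigma$ on $[\lambda_1,\lambda_2]$, by the continuous dependence on initial values. Fix $e$ and $\chi$ for $\sigma$. Extend $e(\lambda_0)$ to a continuous vector field near $\sigma(\lambda_0)$, project it onto $\dot\sigma_k(\lambda_0)^\perp$ along a fixed timelike vector field, and normalize. A timelike vector is never orthogonal to a causal one, so the resulting vectors converge to $e(\lambda_0)$, also when $\sigma$ is null. Their parallel translates converge to $e$, and hence the integrals in \eqref{Q} converge. The last assertion follows, because the sets $B_y$ form a bundle with compact fibres.
\end{proof}

\section{Focusing estimates}

In this section we estimate the volume which a segment from the remote past can sweep out after it has crossed $\so$. The estimates must not depend on the boost of the segment.

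\begin{lem}\label{L:riccati}
Let $\sigma:[\lambda_1,\lambda_2]\to N$ consist of inner points of a future directed segment starting at $p$, and let $\dot\sigma=W^{-1}V_p$ with a constant $W>0$. Then
\begin{equation}
\theta(\sigma(\lambda_2))\le\theta(\sigma(\lambda_1))-W\,Q(\sigma).
\end{equation}
\end{lem}

\begin{proof}
The symmetric endomorphism $S=W^{-1}\nabla V_p$ of the Euclidean space $\dot\sigma^\perp$ satisfies the Riccati equation
\begin{equation}
\dot S+S^2+R(\cdot,\dot\sigma)\dot\sigma=0.
\end{equation}
Taking the trace we obtain
\begin{equation}
W^{-1}\{\theta(\sigma(\lambda_1))-\theta(\sigma(\lambda_2))\}=\int\{\Ric(\dot\sigma,\dot\sigma)+\abs S^2\}.
\end{equation}
For $e$ and $\chi$ as in \eqref{Q}, an integration by parts gives
\begin{equation}
\int\chi\spd{R(e,\dot\sigma)\dot\sigma}{e}=\int\{\dot\chi\spd{Se}{e}-\chi\abs{Se}^2\}\le\int\{\tfrac12\dot\chi^2+\abs S^2\}.
\end{equation}
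The two relations together prove the lemma.
\end{proof}

Let $p\in I^-(\so)$ and $z\in\so\cap U_p$. Prolong the segment from $p$ to $z$ by the geodesic $z_s=\exp_z(sV_p(z))$. Let $s_*=s_*(p,z)\in[0,\infty]$ be the supremum of all $s\ge0$ such that $z_s$ is defined and $d(p,z_s)=d(p,z)+s$. We set
\begin{equation}\label{V}
W=-\spd{V_p(z)}{\nu}\ge1,\qquad
\VV(p,z)=W\int_0^{s_*}\exp\Big(\int_0^s\theta(z_r)\,dr\Big)ds.
\end{equation}
For $s<s_*$ the map $(z,s)\mapsto z_s$ is given by the flow of $V_p$, so its Jacobian is $W\exp(\int_0^s\theta)$. Thus $\VV(p,z)$ is the volume swept out per unit measure of $\so$. Both $s_*$ and $\VV$ are Borel functions of $z$, since $d$ is continuous.

\begin{definition}
Let $C\subset\so$ be compact. A continuous function $\beta:C\to(0,\infty)$ is called a \emph{majorant} on $C$ if there is $L_0>0$ such that
\begin{equation}
\VV(p,z)\le\beta(z)\qquad\text{whenever }z\in C\cap U_p\text{ and }d(p,z)\ge L_0.
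\end{equation}
\end{definition}

\begin{lem}\label{L:major}
Let $C\subset\so$ be compact and $f$ a continuous function on $C$ with $2n\kappa<f<m$. Then
\begin{equation}
\beta=\frac n{n+1}\,\frac1{f-2n\kappa}
\end{equation}
is a majorant on $C$.
\end{lem}

\begin{proof}
We only have to consider pairs $(p,z)$ with $s_*>0$. First, we claim that there is $L_0$ such that
\begin{equation}\label{claim}
\theta(z)\le n\kappa-f(z)W\qquad\text{if }z\in C\text{ and }d(p,z)\ge L_0.
\end{equation}
Otherwise there are pairs $(p_k,z_k)$ with $z_k\in C$ and $L_k=d(p_k,z_k)\to\infty$ which violate this inequality. Let $W_k$ be the corresponding boosts. The vectors $w_k=-W_k^{-1}V_{p_k}(z_k)$ belong to $B_{z_k}$. Passing to a subsequence we may assume $z_k\to z\in C$ and $w_k\to w\in B_z$. Since $f(z)<m(z)$, there are $\lambda,\delta>0$ with $Q(\sigma_w|_{[0,\lambda]})>f(z)+2\delta$. By Lemma \ref{L:lsc},
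\begin{equation}
Q\big(\sigma_{w_k}|_{[0,\lambda]}\big)>f(z_k)+\delta
\end{equation}
for large $k$. This piece of $\sigma_{w_k}$ has length $\lambda/W_k\le\lambda<L_k$, so it consists of inner points of a segment starting at $p_k$. We apply Lemma \ref{L:riccati} to the reversed curve, which has the same $Q$, and use \eqref{theta} to get
\begin{equation}
\theta(z_k)\le n\frac{\sn'(L_k-\lambda)}{\sn(L_k-\lambda)}-W_k(f(z_k)+\delta)\le n\kappa-f(z_k)W_k
\end{equation}
for large $k$. This is a contradiction, and \eqref{claim} is proved.

Now let $(p,z)$ be as in \eqref{claim} and put $\tilde f=f(z)-2n\kappa>0$. Since $W\ge1$, we have $\theta(z)\le-n\kappa-\tilde fW$. The function $u(s)=\exp(\frac1n\int_0^s\theta(z_r)\,dr)$ satisfies \eqref{ray} on $[0,s_*)$. Hence
\begin{equation}
0<u(s)\le\sn's+\frac{\theta(z)}n\sn s\le e^{-\kappa s}-\frac{\tilde fW}n\sn s\le1-\frac{\tilde fW}ns.
\end{equation}
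We conclude that $s_*\le n/(\tilde fW)$ and
\begin{equation}
\VV(p,z)=W\int_0^{s_*}u^n\,ds\le\frac n{(n+1)\tilde f}.\qedhere
\end{equation}
\end{proof}

On a compact set the generic condition alone provides a majorant.

\begin{lem}\label{L:core}
Let $\kappa=0$ and assume the generic condition. Then every compact set $C\subset\so$ has a constant majorant.
\end{lem}

\begin{proof}
Otherwise there are pairs $(p_k,z_k)$ with $z_k\in C$, $L_k=d(p_k,z_k)\to\infty$ and $\VV(p_k,z_k)\to\infty$. Let $\sigma_k$ be the inextendible geodesic with $\dot\sigma_k(0)=W_k^{-1}V_{p_k}(z_k)$. We may assume that $\dot\sigma_k(0)\to\dot\sigma(0)$, where $\sigma$ is an inextendible causal geodesic. By Remark \ref{R:generic} and Lemma \ref{L:lsc}, there are $\lambda_1,\lambda_2,\delta>0$ such that
\begin{equation}
Q\big(\sigma_k|_{[-\lambda_1,\lambda_2]}\big)>2\delta
\end{equation}
for large $k$. Write $s_k=s_*(p_k,z_k)$. If $W_ks_k>\lambda_2$ and $k$ is large, then Lemma \ref{L:riccati} and \eqref{theta} give
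\begin{equation}
\theta(\sigma_k(\lambda_2))\le\frac n{L_k-\lambda_1}-2\delta W_k\le-\delta W_k.
\end{equation}
By \eqref{ray}, the geodesic remains a segment for at most the further proper time $n/(\delta W_k)$. So in any case
\begin{equation}
s_k\le W_ks_k\le\lambda_2+n/\delta.
\end{equation}
Beyond $z_k$ we have $\theta\le n/L_k$. Therefore $\VV(p_k,z_k)\le W_ks_k\exp(ns_k/L_k)$ is bounded, a contradiction.
\end{proof}

\begin{cor}\label{C:b}
Assume \textup{(i)} of Theorem \ref{T:main}, with $\kappa=0$, or \textup{(ii)}. Then there is a constant $b<h(\infty)$ which is a majorant on every compact subset of $\so$.
\end{cor}

\begin{proof}
(i) Choose $m_0>0$ and a compact set $C_0$ such that $m>m_0$ outside the interior of $C_0$. Let $b_0$ be a constant majorant on $C_0$. Any compact set is the union of a subset of $C_0$ and of a compact set on which $m>m_0$. By Lemma \ref{L:major}, we can take $b=\max(b_0,1/m_0)$.

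(ii) Choose a constant $f$ with $2n\kappa+\frac{n^2}{n+1}\kappa<f<3n\kappa$. The majorant given by Lemma \ref{L:major} is then smaller than $1/(n\kappa)$.
\end{proof}

\section{Volume estimates}

Let
\begin{equation}
\PP=\{x\in N:\tau_-(x)=\infty\}.
\end{equation}
Since $\tau_-$ is lower semicontinuous, $\PP$ is a Borel set. By the reverse triangle inequality, $J^+(\PP)=\PP$. For $q\in I^+(\so)$ we define
\begin{equation}
\Omega(q)=\PP\cap\so\cap I^-(q),\qquad D(q)=\PP\cap I^+(\so)\cap I^-(q).
\end{equation}
Both sets are relatively compact. We are going to estimate the volume of $D(q)$ from above and from below.

\begin{lem}\label{L:upper}
If $\beta$ is a majorant on $\so\cap J^-(q)$, then
\begin{equation}
\vol D(q)\le\int_{\Omega(q)}\beta\,dy.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell<\infty$ be the maximum of $d(\cdot,q)$ on $J^+(\so)\cap J^-(q)$. Let $E\subset D(q)$ be compact, and let $L\ge L_0$, where $L_0$ belongs to the majorant. For every $x\in E$ there is $p$ with $d(p,x)>L+\ell$. Such a point $p$ lies in $I^-(\so)$, by the definition of $\ell$. By compactness, there are finitely many distinct points $p_1,\dots,p_k\in I^-(\so)$ such that
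\begin{equation}
\max_id(p_i,x)>L+\ell\qquad\forall\,x\in E.
\end{equation}
Let $Z_i$ be the set of all $z\in\so\cap I^-(q)\cap U_{p_i}$ which satisfy
\begin{equation}
d(p_i,z)>L\qquad\text{and}\qquad d(p_i,z)>d(p_j,z)\quad\forall\,j\ne i.
\end{equation}
These sets are open in $\so$ and pairwise disjoint.

Given $x\in E$, choose $i$ such that $d(p_i,x)$ is largest, and choose a segment from $p_i$ to $x$. It crosses $\so$ at an inner point $z$. We claim that $z\in Z_i$. We have $z\in I^-(q)\cap U_{p_i}$, and $d(z,x)\le\ell$ implies $d(p_i,z)>L$. Suppose that $d(p_j,z)\ge d(p_i,z)$ for some $j$. Then $p_j\ll z$ and
\begin{equation}
d(p_j,x)\ge d(p_j,z)+d(z,x)\ge d(p_i,z)+d(z,x)=d(p_i,x)\ge d(p_j,x),
\end{equation}
so equality holds throughout. Hence a segment from $p_j$ to $z$, followed by the given segment from $z$ to $x$, has no corner. The segments from $p_i$ and from $p_j$ to $z$ therefore have the same tangent at $z$ and the same length, i.e., $p_j=p_i$. This proves the claim.

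Consequently, $E$ is covered by the images of the sets
\begin{equation}
\{(z,s):z\in Z_i,\ 0<s\le s_*(p_i,z)\}
\end{equation}
under the smooth maps $(z,s)\mapsto\exp_z(sV_{p_i}(z))$, wherever these are defined. The graph of $s_*$ has measure zero. By the area formula and \eqref{V},
\begin{equation}
\vol E\le\sum_i\int_{Z_i}\VV(p_i,z)\,dz\le\int_{\so\cap I^-(q)\cap\{\tau_->L\}}\beta\,dy.
\end{equation}
As $L\to\infty$, the last domain of integration decreases to $\Omega(q)$. It has finite measure and $\beta$ is bounded, so $\vol E\le\int_{\Omega(q)}\beta$. The lemma now follows from the inner regularity of $\vol$.
\end{proof}

\begin{lem}\label{L:lower}
Let $q\in I^+(\so)$.
\begin{enumerate}
\item[(i)] For every Borel set $\Omega\subset\so\cap I^-(q)$,
\begin{equation}
\int_\Omega h(d(y,q))\,dy\le\vol\big(I^+(\Omega)\cap I^-(q)\big).
\end{equation}
\item[(ii)] Let $\xi$ be a future directed timelike unit vector at $q$, and let $A,K>0$. Let $E$ be the set of all $y\in\so$ which are joined to $q$ by a segment of length at most $A$ whose unit tangent $V$ at $q$ satisfies $-\spd V\xi\le K$. Then
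\begin{equation}
\abs E\le c_n(\sn A)^nK^{n-1},\qquad c_n=\frac{\abs{S^{n-1}}}{n-1}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbb H$ be the hyperbolic space of past directed timelike unit vectors at $q$. For $\omega\in\mathbb H$ the geodesic $\exp_q(s\omega)$ meets $\so$ at exactly one time $s=t(\omega)>0$, and it does so transversally. Hence $t$ and the map
\begin{equation}
Y:\mathbb H\to\so,\qquad Y(\omega)=\exp_q(t(\omega)\omega),
\end{equation}
are smooth. Let $j$ be the Jacobian of the polar coordinates at $q$, and let $W(\omega)\ge1$ be the boost of the geodesic relative to $\nu$ at $Y(\omega)$. The partial derivatives of $Y$ differ from the $\omega$-derivatives of $\exp_q(s\omega)$ by multiples of the tangent of the geodesic. Therefore
\begin{equation}\label{jac}
j(\omega,t(\omega))=W(\omega)\abs{\det dY(\omega)}\ge\abs{\det dY(\omega)}.
\end{equation}
The set $G=\{\omega:t(\omega)=d(Y(\omega),q)\}$ is closed, and $Y(G)=\so\cap I^-(q)$.

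(i) Put $G_\Omega=G\cap Y^{-1}(\Omega)$. Two different segments ending at $q$ have no common inner point. Hence the polar coordinates map $\{(\omega,s):\omega\in G_\Omega,\ 0<s<t(\omega)\}$ injectively into $I^+(\Omega)\cap I^-(q)$. By \eqref{bishop}, \eqref{jac} and the area formula,
\begin{equation}
\begin{aligned}
\vol\big(I^+(\Omega)\cap I^-(q)\big)&\ge\int_{G_\Omega}\int_0^{t(\omega)}j(\omega,s)\,ds\,d\omega\\
&\ge\int_{G_\Omega}h(t(\omega))\,j(\omega,t(\omega))\,d\omega\ge\int_\Omega h(d(y,q))\,dy.
\end{aligned}
\end{equation}

(ii) $E$ is the image under $Y$ of the compact set of all $\omega\in G$ with $t(\omega)\le A$ and $\spd\omega\xi\le K$. On this set $\abs{\det dY}\le(\sn A)^n$, by \eqref{bishop} and \eqref{jac}. The set is empty if $K<1$. Otherwise it lies in a ball of $\mathbb H$ of radius $r$, where $\cosh r=K$, and the volume of this ball is at most
\begin{equation}
\abs{S^{n-1}}\int_0^r\cosh^{n-2}\rho\,\sinh\rho\,d\rho\le c_nK^{n-1}.\qedhere
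\end{equation}
\end{proof}

Define
\begin{equation}
F(q)=\int_{\PP\cap\so}h(d(y,q))\,dy=\int_{\Omega(q)}h(d(y,q))\,dy,\qquad q\in I^+(\so).
\end{equation}
By (a) and (b), $F$ is finite and continuous, and it is non-decreasing along future directed causal curves. We can now prove the central estimate.

\begin{thm}\label{T:volume}
Let $q\in I^+(\so)\cap I^+(\PP)$, and let $\beta$ be a majorant on $\so\cap J^-(q)$. Then
\begin{equation}
0<F(q)\le\int_{\Omega(q)}\beta\,dy.
\end{equation}
\end{thm}

\begin{proof}
We have $I^+(\Omega(q))\cap I^-(q)\subset D(q)$, so the upper bound follows from Lemma \ref{L:upper} and Lemma \ref{L:lower}(i). Moreover, $D(q)$ contains the non-empty open set $I^+(\PP)\cap I^+(\so)\cap I^-(q)$. Lemma \ref{L:upper} then shows that $\abs{\Omega(q)}>0$, and hence $F(q)>0$.
\end{proof}

\section{Every timelike geodesic is incomplete}

Let $\gamma$ be a future directed timelike $C^1$-curve in $I^+(\so)$, parameterized by proper time $T$. We abbreviate
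\begin{equation}
\begin{gathered}
F(T)=F(\gamma(T)),\qquad\mu(T)=\abs{\Omega(\gamma(T))},\\
\mu_A(T)=\abs{\{y\in\Omega(\gamma(T)):d(y,\gamma(T))\le A\}}.
\end{gathered}
\end{equation}
Chebyshev's inequality gives
\begin{equation}\label{cheb}
\mu_A\ge\mu-\frac F{h(A)}\qquad\forall\,A>0.
\end{equation}
The function $F(T)$ is non-decreasing, and hence differentiable almost everywhere. Below we integrate lower bounds for derivatives of non-decreasing functions. This is legitimate, since the increment of such a function is at least the integral of its derivative.

\begin{lem}\label{L:ode}
At every $T$ at which $F$ is differentiable, and for every $A>0$,
\begin{equation}\label{ode}
F'\ge\Big(\min_{[0,A]}h'\Big)\,\mu_A\,\max\bigg\{1,\ \frac12\Big(\frac{\mu_A}{2c_n(\sn A)^n}\Big)^{\frac1{n-1}}\bigg\}.
\end{equation}
\end{lem}

\begin{proof}
Let $q=\gamma(T)$ and $\xi=\dot\gamma(T)$. For $y\in\Omega(q)$ set
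\begin{equation}
k(y)=\liminf_{i\to\infty}i\,\{d(y,\gamma(T+1/i))-d(y,q)\}.
\end{equation}
Consider a segment from $y$ to $q$, with unit tangent $V$ at $q$. Pick an inner point $x$ of it so close to $q$ that $q\in U_x$. Near $q$ we have $d(y,\cdot)\ge d(y,x)+d(x,\cdot)$, with equality at $q$. Therefore
\begin{equation}\label{first}
k(y)\ge-\spd V\xi\ge1.
\end{equation}
The difference quotients are non-negative, so Fatou's lemma yields
\begin{equation}
F'(T)\ge\int_{\Omega(q)}h'(d(y,q))\,k(y)\,dy.
\end{equation}
This proves \eqref{ode} with the first entry of the maximum. For the second entry we may assume $\mu_A>0$. Define $K$ by $c_n(\sn A)^nK^{n-1}=\mu_A/2$. By \eqref{first} and Lemma \ref{L:lower}(ii), the points $y\in\Omega(q)$ with $d(y,q)\le A$ and $k(y)\le K$ have measure at most $\mu_A/2$. Thus $d(y,q)\le A$ and $k(y)>K$ on a set of measure at least $\mu_A/2$, and \eqref{ode} follows.
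\end{proof}

\begin{lem}\label{L:life}
Suppose that a constant $b<h(\infty)$ is a majorant on every compact subset of $\so$. Then there is $c=c(n,\kappa,b)$ such that
\begin{equation}
\tau_+(q)\le c\,F(q)^{-\frac1{n-1}}<\infty\qquad\forall\,q\in I^+(\so)\cap I^+(\PP).
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma:[0,T_1]\to N$ be a future directed segment with $\gamma(0)=q$. It stays in $I^+(\so)\cap I^+(\PP)$, so Theorem \ref{T:volume} gives $0<F\le b\mu$ along $\gamma$. Fix $A$ with $h(A)>b$. By \eqref{cheb},
\begin{equation}
\mu_A\ge\Big(\frac1b-\frac1{h(A)}\Big)F.
\end{equation}
Lemma \ref{L:ode} now yields $F'\ge\epsilon F^{n/(n-1)}$ almost everywhere, where $\epsilon=\epsilon(n,\kappa,b)>0$. Integrating the derivative of the non-decreasing function $-F^{-1/(n-1)}$ we obtain
\begin{equation}
\frac{\epsilon\,T_1}{n-1}\le F(0)^{-\frac1{n-1}}-F(T_1)^{-\frac1{n-1}}\le F(q)^{-\frac1{n-1}}.
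\end{equation}
Since $\tau_+(q)$ is the supremum of the lengths $T_1$, the lemma is proved.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
Lemma \ref{L:life} applies, in view of Corollary \ref{C:b}. Let $x\ll x'$ and $\tau_-(x)=\infty$. By \cite{BS}, $\so$ is a level set of a time function all of whose level sets are smooth spacelike Cauchy hypersurfaces. Choose a level set $\mathcal S_1\subset I^+(\so)$ with $x'\in I^-(\mathcal S_1)$. Then
\begin{equation}
C=\mathcal S_1\cap J^+(x')
\end{equation}
is a compact subset of $I^+(\so)\cap I^+(\PP)$. The function $F$ is continuous and positive on $C$, so $\tau_+$ is bounded on $C$. A future directed segment starting at $x'$ stays in the compact set $J^+(x')\cap J^-(\mathcal S_1)$ until it meets $C$, and $d(x',\cdot)$ is bounded on that set. Hence $\tau_+(x')<\infty$.

A timelike curve of infinite length in both directions would contain points $x\ll x'$ with $\tau_-(x)=\tau_+(x')=\infty$, so no such curve exists. If $N$ is future timelike geodesically complete, then $\tau_+\equiv\infty$, and therefore $\tau_-$ is finite everywhere.
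\end{proof}

\section{Decay estimates for the spatial averages}

In this section we assume $\kappa=0$ and $m>0$. First we derive the precise form of \eqref{key}.

\begin{lem}\label{L:key}
For every $q\in I^+(\so)\cap I^+(\PP)$,
\begin{equation}
0<(n+1)F(q)=\int_{\Omega(q)}d(y,q)\,dy\le n\int_{\Omega(q)}\frac{dy}{m(y)}<\infty.
\end{equation}
\end{lem}

\begin{proof}
On the compact set $\so\cap J^-(q)$ the function $m$ is positive and lower semicontinuous. It is therefore the pointwise limit of an increasing sequence of continuous functions $f_i$ with $0<f_i<m$. Apply Theorem \ref{T:volume} to the majorants $n/((n+1)f_i)$ of Lemma \ref{L:major}, and let $i\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:mean}}]
The curve $\gamma$ has infinite length, so $\gamma(T)\in I^+(\so)\cap I^+(\PP)$ for large $T$. For these $T$ we have $\Omega_T=\Omega(\gamma(T))$, and $0<\bar m(T)<\infty$ by Lemma \ref{L:key}.

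Suppose that the assertion is false. Then there are $\alpha>n+1$ and $T_0>0$ such that $\bar m(T)\ge n\alpha/T$ for all $T\ge T_0$. Set $\Phi=(n+1)F$. Lemma \ref{L:key} gives
\begin{equation}\label{mu}
\mu\ge\frac{\alpha\Phi}T>0\qquad\forall\,T\ge T_0.
\end{equation}
In what follows $c$ denotes various positive constants which do not depend on $T$.

Letting $A\to\infty$ in \eqref{ode} we get $\Phi'\ge\mu\ge\alpha\Phi/T$ almost everywhere. Hence
\begin{equation}\label{fast}
\Phi(T)\ge cT^\alpha.
\end{equation}
Next we choose $A=T$. By \eqref{cheb} and \eqref{mu}, $\mu_A\ge\mu-\Phi/T\ge\Phi/T$. Therefore \eqref{ode} implies
\begin{equation}
\Phi'\ge c\,\Phi^{\frac n{n-1}}\,T^{-\frac{2n}{n-1}}
\end{equation}
almost everywhere. Integrating the derivative of $-\Phi^{-1/(n-1)}$ over $[T,\infty)$ we find
\begin{equation}
\Phi(T)^{-\frac1{n-1}}\ge c\,T^{-\frac{n+1}{n-1}}.
\end{equation}
Thus $\Phi(T)\le cT^{n+1}$, which contradicts \eqref{fast}.
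\end{proof}

\begin{rem}
If $N$ is timelike geodesically complete, then Theorem \ref{T:mean} applies to every timelike geodesic, and $\Omega_T=\so\cap I^-(\gamma(T))$ is the whole visible part of $\so$. Since $m$ dominates the smallest column density, the harmonic mean of the latter obeys the same estimate. We make no claim about the arithmetic means considered in \cite{S07}. Example \ref{E:null} shows that the arithmetic mean of $\Ric(\nu,\nu)$ need not vanish when nothing is known about the expansion.
\end{rem}

\section{Spacetimes filled with matter}

We now show that the hypothesis on $m$ can be verified in an arbitrarily thin collar of $\so$. Suppose that $\so$ is complete and that $N$ contains a collar $[-\delta,0]\times\so$, with $\so=\{t=0\}$ and $t$ increasing to the future, in which the metric has the form
\begin{equation}
-e^{2\psi}dt^2+g_t.
\end{equation}
Extend $\nu$ to the collar as the unit normal of the slices. Let $\|\cdot\|$ denote norms with respect to the Riemannian metric $e^{2\psi}dt^2+g_t$.

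\begin{lem}\label{L:collar}
Let $C\subset\so$ be compact, and let $c_0,\epsilon>0$. Assume that
\begin{equation}\label{bg}
\abs\psi+\|\nabla\nu\|\le c_0
\end{equation}
in the collar, and that
\begin{equation}\label{matter}
\Ric(v,v)\ge\epsilon\spd v\nu^2
\end{equation}
for all causal vectors $v$ at points of $[-\delta,0]\times(\so\setminus C)$. Then $m$ is bounded from below by a positive constant outside a compact set. If $C=\emptyset$, then $\inf m>0$.
\end{lem}

\begin{proof}
By \eqref{bg} the metrics $g_t$ are uniformly equivalent. Hence a causal curve in the collar projects to a curve in $\so$ of length at most $c_1=c_1(c_0,\delta)$. Let $w\in B_y$, $\sigma=\sigma_w$ and $E=\spd{\dot\sigma}\nu$, so that $E(0)=1$. Since $\|\dot\sigma\|^2\le2E^2$, we have
\begin{equation}
\abs{\dot E}\le2c_0E^2,\qquad\dot t=-e^{-\psi}E.
\end{equation}
Thus $\abs{\log E}\le2c_0e^{c_0}\delta$ in the collar. As $\so$ is complete, $\dot\sigma$ stays in a compact subset of $TN$ there, and $\sigma$ reaches $\{t=-\delta\}$. If $y$ does not lie in the closed $c_1$-neighbourhood of $C$, which is compact, then along this piece of $\sigma$
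\begin{equation}
\int\Ric(\dot\sigma,\dot\sigma)\,d\lambda\ge\epsilon\int E^2\,d\lambda=\epsilon\int_{-\delta}^0e^\psi E\,dt\ge\epsilon\,\delta\exp(-c_0-2c_0e^{c_0}\delta).\qedhere
\end{equation}
\end{proof}

\begin{cor}\label{C:matter}
Let $N$ satisfy \eqref{tcc}, and let $\so$ be complete. If $\so$ has a collar in which \eqref{bg} and \eqref{matter} hold everywhere, then every timelike geodesic of $N$ is incomplete.
\end{cor}

\begin{proof}
Combine Lemma \ref{L:collar}, Remark \ref{R:generic} and Theorem \ref{T:main}.
\end{proof}

No relation between $c_0$, $\delta$ and $\epsilon$ is required, and the mean curvature of $\so$ may change sign in any way.

\begin{rem}
For $n=3$, a perfect fluid with density $\rho$, pressure $p$ and velocity $u$ satisfies
\begin{equation}
\begin{aligned}
\Ric(v,v)&=8\pi\{(\rho+p)\spd uv^2+\tfrac12(\rho-p)\spd vv\}\\
&\ge8\pi\min\{\rho+p,\tfrac12(\rho+3p)\}\spd uv^2
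\end{aligned}
\end{equation}
for all causal $v$, if $\Lambda=0$. Hence \eqref{matter} holds if $p\ge0$, $\inf\rho>0$ and $\spd u\nu$ is bounded in the collar.
\end{rem}

\begin{rem}
Suppose, as in \cite{G19}, that on compact time intervals the metric approaches a Robertson--Walker metric in $C^2$ at spatial infinity. Let $a$ be the scale factor and $\tilde\kappa$ the spatial curvature of the model. If
\begin{equation}
\ddot a<0\qquad\text{and}\qquad a\ddot a<\dot a^2+\tilde\kappa
\end{equation}
at a single instant, then the Ricci tensor of the model is positive on all causal vectors at that instant. Lemma \ref{L:collar} then applies to the corresponding slice, with a suitable compact set $C$. So, under \eqref{tcc} and the generic condition, every timelike geodesic is incomplete, whatever the interior of $N$ looks like. No barriers are needed.
\end{rem}

\section{Appendix: The assumptions cannot be omitted}

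Senovilla's solution \cite{S90} shows that the lower bound for $m$ at infinity cannot be dropped from Theorem \ref{T:main}(i). The first example below shows that the null directions are essential: in Corollary \ref{C:matter}, the condition \eqref{matter} cannot be weakened to a positive lower bound for $\Ric(v,v)$ on timelike unit vectors.

\begin{example}\label{E:null}
Choose $k\in C_c^\infty((-1,1))$ with $0\le k\le\frac18$ and $k=\frac18$ on $[-\frac12,\frac12]$. Let $f_0,f_1$ be the solutions of $\ddot f=-kf$ with initial values $(f,\dot f)(0)=(1,0)$ and $(0,1)$, respectively. On $[-1,1]$ they satisfy
\begin{equation}
\tfrac34\le f_0\le1,\qquad\abs{\dot f_0}\le\tfrac18,\qquad\abs{f_1}\le1,\qquad\tfrac12\le\dot f_1\le1.
\end{equation}
Let $\varphi:\R\to[-\frac12,\frac12]$ be smooth and even, with bounded derivatives, such that $\varphi=(-1)^i/2$ on $[100^i+1,100^{i+1}]$ for all integers $i\ge0$. Equip the strip $[-1,1]\times\R$ with the metric
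\begin{equation}
-dt^2+f^2dx^2,\qquad f(t,x)=f_0(t)+\varphi(x)f_1(t)\in[\tfrac14,\tfrac32].
\end{equation}
Its Ricci tensor is $-k(t)\spd\cdot\cdot$. In particular, the strip is flat near its boundary. Define $\eta_\pm(x)=\int_0^x\partial_tf(\pm1,\xi)\,d\xi$ and the spacelike curves
\begin{equation}
\Gamma_\pm(x)=\int_0^xf(\pm1,\xi)\,(\sinh\eta_\pm(\xi),\cosh\eta_\pm(\xi))\,d\xi
\end{equation}
in the Minkowski plane, where the first coordinate is the time. Near $t=\pm1$ the function $f$ is affine in $t$. Therefore
\begin{equation}
(t,x)\mapsto\Gamma_\pm(x)+(t\mp1)(\cosh\eta_\pm(x),\sinh\eta_\pm(x))
\end{equation}
is a local isometry there.

We have $\abs{\eta_\pm'}\le1$ everywhere, $\eta_\pm'\ge\frac18$ where $\varphi=\frac12$, and $\eta_\pm'\le-\frac18$ where $\varphi=-\frac12$. Hence each of the two Lipschitz functions $\eta=\eta_\pm$ is unbounded from above and from below on both half-lines. So the integrals of $e^{\eta}$ and of $e^{-\eta}$ diverge on both half-lines. Along $\Gamma_\pm$ the two null coordinates of the plane have the derivatives $fe^{\eta}$ and $fe^{-\eta}$, and therefore both range over all of $\R$. It follows that $\Gamma_+$ and $\Gamma_-$ are Cauchy curves of the Minkowski plane.

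Attach $J^+(\Gamma_+)$ to the strip along $t=1$, and $J^-(\Gamma_-)$ along $t=-1$. The result is a smooth Lorentzian surface $M$. In the strip causal curves satisfy $\abs{dx/dt}\le4$, so $\{t=0\}$ is a Cauchy curve of $M$. An inextendible causal geodesic consists of a compact arc in the strip and two straight half-lines. Hence $M$ is causally geodesically complete.

The product $N=M\times\R^{n-1}$ is globally hyperbolic and causally geodesically complete, and it satisfies \eqref{tcc}. Its Cauchy hypersurface $\{t=0\}$ is the Euclidean space $\R^n$. In the collar $\{-\frac12\le t\le0\}$ the bound \eqref{bg} holds, and
\begin{equation}
\Ric(v,v)\ge\tfrac18\qquad\text{for all timelike unit vectors }v.
\end{equation}
At each point of the collar, the only causal directions in which the Ricci tensor vanishes are the two null directions tangent to $M$.
\end{example}

The second example shows that the factor $3n$ in Theorem \ref{T:main}(ii) cannot be replaced by any number smaller than $2(n-1)$.

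\begin{example}
Let $N=\R\times\R^n$ with the metric $-dt^2+a(t)^2dx^2$. Suppose that $H=\dot a/a$ is non-increasing, with $H=\kappa$ for $t\le-\delta$ and $H=-\kappa$ for $t\ge0$. For a causal vector $v$ with $E=\abs{dt(v)}$ and $M^2=-\spd vv$ we have
\begin{equation}
\Ric(v,v)=-\dot H\{(n-1)E^2+M^2\}-nH^2M^2.
\end{equation}
Thus Assumption \ref{A} holds. Let $\so=\{t=0\}$. Along each $\sigma_w$ we have $M\le1$, and $E=1+O(\delta)$ for $-\delta\le t\le0$. Integrating over this interval gives
\begin{equation}
m\ge2(n-1)\kappa-O(\delta).
\end{equation}
Nevertheless, the geodesics $t\mapsto(t,x)$ are complete.
\end{example}

\end{document}
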